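\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[A random map for the kinetic Fokker-Planck equation]
{A short proof of Wasserstein convergence for the kinetic
  Fokker-Planck equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypocoercivity; Wasserstein distance; Fokker-Planck
  equation; torus; random Lipschitz maps}
\subjclass[2020]{60J60; 35Q84, 60H30, 82C31}

\begin{abstract}
  Dietert, Evans and Holding proved that solutions of the kinetic
  Fokker-Planck equation on the torus approach each other
  exponentially fast in the Wasserstein distance $\W_2$. We give a
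  short proof: the state at time $t$ is, in law, the image of the
  initial state under an explicit random map, and the theorem is the
  bound on the Lipschitz constant of that map. The same bound covers
  every $\W_p$ with $1\le p\le\infty$ and has the optimal rate.
\end{abstract}
\maketitle

\section{Introduction}

The kinetic Fokker-Planck equation models a particle subject to
friction and to random forcing. Let $\lambda>0$ be the friction
coefficient, and let the particle live on
$\T=\R/(2\pi L\mathbb{Z})$ with $L>0$. Its position and velocity obey
\begin{equation}
  \label{eq:sde}
  \left\{
    \begin{aligned}
      &\dd X_t = V_t\,\dd t,\\
      &\dd V_t = -\lambda V_t\,\dd t+\dd W_t,
    \end{aligned}
  \right.
\end{equation}
for a standard Brownian motion $W$, and their joint law satisfies
\begin{equation}
  \label{eq:kfp}
  \partial_t\mu_t+v\,\partial_x\mu_t
  =\partial_v\bigl[\lambda v\mu_t+\tfrac12\partial_v\mu_t\bigr].
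\end{equation}
As in \cite{DEH}, a solution of \eqref{eq:kfp} means the law of
\eqref{eq:sde} for an initial state independent of $W$.

Although only the velocity is forced, the law relaxes in both
variables, which is the phenomenon of hypocoercivity \cite{Villani}.
We measure this relaxation in the Wasserstein distances
\begin{equation*}
  \W_p(\mu,\nu)=\inf\,\|d(Z,Z')\|_{L^p},\qquad 1\le p\le\infty.
\end{equation*}
The infimum runs over all couplings $(Z,Z')$ of $\mu$ and $\nu$, and
$d$ is the distance on $\T\times\R$ given by
$d((x,v),(x',v'))^2=|x-x'|_\T^2+|v-v'|^2$.

With a confining potential in Euclidean space, Wasserstein contraction
has been obtained by gradient bounds \cite{Baudoin}, by Malliavin
calculus \cite{Evans}, by mixing reflection and synchronous couplings
\cite{EGZ}, and by synchronous coupling alone \cite{Monmarche}. On the
torus, two particles with the same initial velocity and the same noise
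never get closer. Dietert, Evans and Holding
\cite[Theorem~1]{DEH} overcame this and showed that
\begin{equation}
  \label{eq:DEH}
  \W_2(\mu_t,\nu_t)\le
  \bigl(e^{-\lambda t}+c\,e^{-t/(4\lambda^2L^2)}\bigr)\W_2(\mu_0,\nu_0).
\end{equation}
Theirs is the only earlier proof of \eqref{eq:DEH} known to us. We
prove the following stronger statement.

\begin{thm}
  \label{thm:main}
  Let $\mu_t$ and $\nu_t$ solve \eqref{eq:kfp}. For all $t\ge0$ and
  $1\le p\le\infty$,
  \begin{equation*}
    \W_p(\mu_t,\nu_t)\le
    \bigl(e^{-\lambda t}+c\,e^{-t/(2\lambda^2L^2)}\bigr)\W_p(\mu_0,\nu_0),
  \end{equation*}
  where $c=5(1+1/\lambda)\,e^{1/(\lambda^3L^2)}$.
\end{thm}

The idea is that using the same noise for both particles does work,
provided the noise is parametrised differently. On the torus, a
Gaussian of large variance has the law of $U+f(U)$, where $U$ is
uniform and $f$ has a tiny derivative. Adding this Gaussian to a point
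$y$ gives, by translation invariance of $U$, the law of
\begin{equation*}
  U+f(U-y),
\end{equation*}
and this expression hardly depends on $y$.

Two observations are taken from \cite{DEH}, and are reproved below in
a few lines each: the position contains a Gaussian independent of the
velocity, and Fourier series show that this Gaussian is nearly uniform
on $\T$. In \cite[Lemma~8]{DEH} the conditional law of the position is
then split into a uniform part and a remainder, a coupling is assembled
from four auxiliary random variables, and its second moments are
computed. Here one derivative replaces that construction. The
resulting bound holds for every realisation, which is why all $p$ are
covered and the second exponent doubles. The tools are classical:
sampling by inverse distribution functions \cite{Rosenblatt}, whose
shifts also describe optimal transport on the circle \cite{DSS}, and
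the representation of Markov kernels by random Lipschitz maps \cite{DF}.

In \cite{DEH} the constant in \eqref{eq:DEH} is said to depend only on
$L$. Our $c$ decreases in $\lambda$, so it can be chosen in this way on
each range $\lambda\ge\lambda_0>0$; for instance $10e^{1/L^2}$ serves
for all $\lambda\ge1$. Uniformity down to $\lambda=0$ is false, as the
second part of the next result shows. The first part shows that the
rate in Theorem~\ref{thm:main} is optimal.

\begin{thm}
  \label{thm:optimal}
  Fix $1\le p\le\infty$, and let $K(t)$ be the least constant such that
  $\W_p(\mu_t,\nu_t)\le K(t)\,\W_p(\mu_0,\nu_0)$ for all solutions of
  \eqref{eq:kfp}. Then
  \begin{equation*}
    K(t)\ge\max\bigl(e^{-\lambda t},\,e^{-t/(2\lambda^2L^2)}\bigr).
  \end{equation*}
  Moreover, for no $L$ is there a constant $c$ such that
  \eqref{eq:DEH} holds for all $\lambda>0$.
\end{thm}

Sections~\ref{sec:setup} and~\ref{sec:coupling} contain the whole
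proof of Theorem~\ref{thm:main}. Section~\ref{sec:optimal} is needed
only for Theorem~\ref{thm:optimal}.

\section{Set up}
\label{sec:setup}

Fix $t\ge0$ and put
\begin{equation*}
  a=\frac{1-e^{-\lambda t}}{\lambda}\le\frac1\lambda,\qquad
  \kappa=\frac{2}{1+e^{-\lambda t}}\le2,\qquad
  B=\int_0^te^{-\lambda(t-s)}\,\dd W_s.
\end{equation*}
It\^o's isometry gives $\E[W_tB]=a$ and $\E[B^2]=a/\kappa$. Hence
$G=(W_t-\kappa B)/\lambda$ satisfies $\E[GB]=0$. As $(G,B)$ is a
centred Gaussian vector, $G$ is independent of $B$, and
\begin{equation}
  \label{eq:variance}
  \E[G^2]=\frac{\E[GW_t]}{\lambda}=\frac{t-\kappa a}{\lambda^2}
  \ge\frac{t}{\lambda^2}-\frac{2}{\lambda^3}.
\end{equation}
The solution of \eqref{eq:sde} started at $(x,v)$ has
$V_t=e^{-\lambda t}v+B$ and $X_t=x+(v-V_t+W_t)/\lambda$, that is,
\begin{equation}
  \label{eq:solution}
  (X_t,V_t)=\Bigl(x+av+G+\frac{\kappa-1}{\lambda}B,\;
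  e^{-\lambda t}v+B\Bigr).
\end{equation}

\section{Non-Markovian coupling}
\label{sec:coupling}

We first realise the addition of $G$ by a random map with a small
Lipschitz constant.

\begin{lemma}
  \label{lem:map}
  Let $G$ be a centred Gaussian and $q=e^{-\E[G^2]/(2L^2)}$. There is a
  random $5q$-Lipschitz map $\Phi:\T\to\T$ such that, for each
  $y\in\T$, the point $\Phi(y)$ has the law of $y+G$ on $\T$.
\end{lemma}

\begin{proof}
  If $q>1/5$, take $\Phi(y)=y+G$. Suppose $q\le1/5$. Since
  $\E[e^{ikG/L}]=q^{k^2}$ for $k\in\mathbb{Z}$, the density of $G$ with
  respect to the uniform law on $\T$ is
  \begin{equation*}
    \rho(u)=1+2\sum_{k\ge1}q^{k^2}\cos(ku/L),
    \qquad\text{and so}\qquad
    |\rho-1|\le\frac{2q}{1-q}\le\frac{5q}{2}\le\frac12.
  \end{equation*}
  As $\rho$ is positive with mean one, $F(u)=\int_0^u\rho$ defines a
  diffeomorphism of $\T$, and $F^{-1}$ sends the uniform law to the law
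  of $G$. Let $U$ be uniform on $\T$ and set
  \begin{equation*}
    \Phi(y)=y+F^{-1}(U-y).
  \end{equation*}
  For each $y$ the point $U-y$ is uniform, so $\Phi(y)$ has the law of
  $y+G$. Finally,
  \begin{equation*}
    |\Phi'(y)|=\Bigl|1-\frac{1}{\rho(F^{-1}(U-y))}\Bigr|
    \le\sup\frac{|\rho-1|}{\rho}\le5q.\qedhere
  \end{equation*}
\end{proof}

It remains to insert this map into the solution formula.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Apply Lemma~\ref{lem:map} to the Gaussian $G$ of
  Section~\ref{sec:setup}, take $\Phi$ independent of $B$, and define
  \begin{equation*}
    \Psi(x,v)=\Bigl(\Phi(x+av)+\frac{\kappa-1}{\lambda}B,\;
    e^{-\lambda t}v+B\Bigr).
  \end{equation*}
  Because $G$ is also independent of $B$, the point $\Psi(x,v)$ has the
  law of \eqref{eq:solution}. Thus, if $(Z,Z')$ is a coupling of
  $\mu_0$ and $\nu_0$ independent of $\Psi$, then $(\Psi(Z),\Psi(Z'))$
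  is a coupling of $\mu_t$ and $\nu_t$. For $z=(x,v)$ and $z'=(x',v')$
  the terms in $B$ cancel, and
  \begin{align*}
    d(\Psi(z),\Psi(z'))
    &\le5q\bigl(|x-x'|_\T+a|v-v'|\bigr)+e^{-\lambda t}|v-v'|\\
    &\le\bigl(e^{-\lambda t}+5(1+1/\lambda)q\bigr)\,d(z,z').
  \end{align*}
  By \eqref{eq:variance},
  $q\le e^{1/(\lambda^3L^2)}e^{-t/(2\lambda^2L^2)}$. Substitute
  $(Z,Z')$, take $L^p$ norms, and pass to the infimum over $(Z,Z')$.
\end{proof}

\begin{remark}
  The map $\Psi$ is built for one time $t$ and does not come from a
  co-adapted coupling of the processes. By \cite[Theorem~6]{DEH}, such
  couplings cannot give exponential decay in $\W_2$ with a prefactor
  linear in the initial distance. See \cite{BCS} for a related
  limitation in total variation.
\end{remark}

\begin{remark}
  Independent copies of $\Psi$, one for each coordinate, give
  Theorem~\ref{thm:main} on $\T^n\times\R^n$ with the same constant. In
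  the same way, Lemma~\ref{lem:map} shows that standard Brownian motion
  on $\T^n$, run for time $s$, multiplies every $\W_p$ by at most
  $5e^{-s/(2L^2)}$. Whether such a contraction holds for some $p>1$ is
  asked in \cite[Remark~2]{Monmarche}; the case $p=2$, at half this
  rate, is already implicit in \cite{DEH}.
\end{remark}

\section{Optimality}
\label{sec:optimal}

The lower bounds come from following a single expectation.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
  For the solution of \eqref{eq:sde} started at $(x,v)$, let
  \begin{equation*}
    m(x,v)=\E\bigl[(Le^{iX_t/L},V_t)\bigr]\in\mathbb{C}\times\R.
  \end{equation*}
  The map $(x,v)\mapsto(Le^{ix/L},v)$ is $1$-Lipschitz and
  $\W_1\le\W_p$. Applying the definition of $K(t)$ to Dirac masses
  therefore shows that $m$ is $K(t)$-Lipschitz. Since
  $X_t-x-av=(W_t-B)/\lambda$ is a centred Gaussian, we have
  $m(x,v)=(Lr\,e^{i(x+av)/L},e^{-\lambda t}v)$ with
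  \begin{equation*}
    r=\exp\Bigl(-\frac1{2L^2}\int_0^t
    \frac{(1-e^{-\lambda s})^2}{\lambda^2}\,\dd s\Bigr)
    \ge\max\bigl(e^{-t/(2\lambda^2L^2)},\,e^{-t^3/(6L^2)}\bigr),
  \end{equation*}
  the integrand being at most $\min(\lambda^{-2},s^2)$. Differentiating
  $m$ in $x$ and in $v$ gives
  \begin{equation*}
    K(t)\ge r,\qquad K(t)^2\ge e^{-2\lambda t}+a^2r^2,
  \end{equation*}
  which proves the first claim.

  For the second, take $p=2$ and $t=1$, and let $\lambda\to0$. Then
  $a\to1$, so $\liminf K(1)^2\ge1+e^{-1/(3L^2)}>1$. For fixed $c$,
  however, the factor $e^{-\lambda}+c\,e^{-1/(4\lambda^2L^2)}$ in
  \eqref{eq:DEH} tends to $1$.
\end{proof}

\begin{remark}
  The proof also gives $K(t)\ge e^{-t^3/(6L^2)}$, which for any
  $\gamma>0$ exceeds $e^{-\gamma t}$ at small positive times. This
  recovers \cite[Theorem~2]{DEH}: no exponential bound holds with
  prefactor one.
\end{remark}

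\end{document}
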